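\documentclass[a4paper,12pt,leqno]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\DeclareMathOperator{\Der}{Der}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The combinatorial deletion theorem via minors of the Saito matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Abe's theorem that the characteristic polynomials
of localizations decide whether a free arrangement stays free when a
hyperplane is removed. We restrict a basis of the logarithmic derivation
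module to the hyperplane, and show that one of the maximal minors is, up to
a non-zero scalar, the defining polynomial of the restricted arrangement.
The proof works over any field and quotes only textbook results. It uses no
multiarrangements, logarithmic forms, free resolutions or sheaves.
\end{abstract}

\section{Introduction}
Let $\K$ be any field, $\A$ a central arrangement in $V=\K^\ell$,
$H\in\A$ and $\A':=\A\setminus\{H\}$. The rest of the notation is collected
in \S 2. Terao's conjecture asks whether the intersection lattice $L(\A)$
determines the freeness of $\A$. A relative form of this question asks
whether $L(\A)$ determines the freeness of $\A'$ once $\A$ is known to be
free. By Terao's addition-deletion theorem \cite{T1}, $\A'$ is then free
exactly when $\A^H$ is free with $\exp(\A^H)\subset\exp(\A)$, but this
condition is algebraic. Abe replaced it by a combinatorial one in \cite{A1}.
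The purpose of this article is to give a simpler proof of his theorem.
To state it, put
$$
n_X:=|\A_X|-|\A_X^H|\qquad (X\in L(\A^H)).
$$

\begin{theorem}[Abe's deletion theorem]
For a free arrangement $\A$ and $H\in\A$, the following are equivalent:
\begin{itemize}
\item[(1)] $\A'$ is free.
\item[(2)] $\chi(\A_X^H;t)$ divides $\chi(\A_X;t)$ whenever
$X\in L_i(\A^H)$ and $2\le i\le\ell-1$.
\item[(3)] $n_X$ is a root of $\chi(\A_X;t)$ for every $X\in L(\A^H)$.
\item[(4)] $n_X\le\max\exp(\A_X)$ for every $X\in L(\A^H)$.
\end{itemize}
\label{main}
\end{theorem}

The equivalence of (1) and (2) is \cite[Theorem 1.2]{A1}, and (3) appears
in \cite[Theorem 8.1]{A2}. We list (4) because it is all that the proof of
freeness uses. Since (2) involves only the lattice, we recover the
following.

\begin{cor}[\cite{A1}]
If $\A$ is free, then $L(\A)$ together with its element $H$ determines
whether $\A\setminus\{H\}$ is free.
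\label{comb}
\end{cor}

The earlier approaches to Theorem \ref{main} first develop a structure
theory for modules which may fail to be free. In \cite{A1}, a free
resolution of $D(\A^H)$ is built from Ziegler restrictions, the
$b_2$-inequality, Euler multiplicities and a theorem on generators for
multiarrangements. In \cite{A2}, a free resolution of $D(\A')$ is built
from Ziegler's theorem and Terao's polynomial $B$, and is applied to the
deletion theorem in \S 8 of that article. Abe and Denham \cite{AD} obtain
the latter resolution by sheaf cohomology. Most recently, Abe and Murai
\cite{AM} introduced the residue ideal of logarithmic $1$-forms, and studied
it for free arrangements by means of logarithmic modules of higher order.
Their results can also be combined to give Theorem \ref{main}, and they are
the closest to ours.

Our proof replaces this structure theory by the expansion of a determinant.
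Choose coordinates with $\alpha_H=x_1$, and write
$f|_H:=f(0,x_2,\ldots,x_\ell)$ for a polynomial $f$. For $\ell-1$
derivations $\varphi_2,\ldots,\varphi_\ell$, define
$$
\Delta(\varphi_2,\ldots,\varphi_\ell):=
\det\bigl(\varphi_i(x_j)|_H\bigr)_{2\le i,j\le\ell},
$$
where the empty determinant is $1$. We prove the following statement by
induction.

\begin{theorem}
Let $\A$ be free, $H\in\A$, and assume that $n_X\le\max\exp(\A_X)$ for
every $X\in L(\A^H)$. Then some homogeneous basis for $D(\A)$ contains
elements $\varphi_2,\ldots,\varphi_\ell$ such that
$$
\Delta(\varphi_2,\ldots,\varphi_\ell)=c\,Q(\A^H),\qquad
c\in\K\setminus\{0\}.
$$
\label{key}
\end{theorem}

The point of this formulation is that the identity for a localization
$\A_X$ gives information on $\A$ at once: it suffices to multiply the
derivations by $Q(\A)/Q(\A_X)$. Thus the induction involves only the free
modules $D(\A_X)$, and we never need generators or relations for a non-free
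$D(\A')$ or $D(\A^H)$. We keep one idea from \cite{A1}, which is to find a
common zero of the coefficients of a relation with the help of the Euler
derivation. See Remark \ref{credit} for this and other credits.

The article is arranged as follows. In \S 2 we fix notation and state the
results that we quote. In \S 3 we prove Theorem \ref{key}, and in \S 4 we
deduce Theorem \ref{main}.

\section{Preliminaries}
Our general reference is \cite{OT}. Let $S=\K[x_1,\ldots,x_\ell]$ and
$\Der S=\bigoplus_{i=1}^\ell S\partial_{x_i}$, graded by the degree of the
coefficients. An \textbf{arrangement} $\A$ is a finite set of hyperplanes
$L=\ker\alpha_L$, where $\alpha_L\in V^*$. Put
$Q(\A):=\prod_{L\in\A}\alpha_L$, with $Q(\emptyset)=1$. The
\textbf{logarithmic derivation module} is
$$
D(\A):=\{\theta\in\Der S\mid\theta(\alpha_L)\in S\alpha_L
\mbox{ for all }L\in\A\}.
$$
It contains the \textbf{Euler derivation}
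$\theta_E=\sum_i x_i\partial_{x_i}$. We call $\A$ \textbf{free} if $D(\A)$
is a free $S$-module. The degrees of a homogeneous basis then form the
\textbf{exponents} $\exp(\A)=(d_1,\ldots,d_\ell)$.

The \textbf{intersection lattice} $L(\A)$ consists of the intersections of
subsets of $\A$, and $L_i(\A)$ of those having codimension $i$ in the
ambient space. With $\mu$ the M\"obius function of $L(\A)$, the
\textbf{characteristic polynomial} is
\begin{equation}
\chi(\A;t):=\sum_{X\in L(\A)}\mu(X)t^{\dim X}
=t^\ell-|\A|t^{\ell-1}+\cdots.
\label{chi}
\end{equation}
The \textbf{localization} at $X\in L(\A)$ is
$\A_X:=\{L\in\A\mid X\subset L\}$, an arrangement in $V$. The
\textbf{restriction} $\A^H:=\{L\cap H\mid L\in\A'\}$ is an arrangement in
$H$. Thus $L(\A^H)=\{X\in L(\A)\mid X\subset H\}$, and the index in
$L_i(\A^H)$ is the codimension in $H$. For $X\in L(\A^H)$ we write
$\A_X^H:=(\A_X)^H\subset\A^H$.

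We use the following five standard results.

\begin{theorem}[Saito's criterion, \cite{Sa}; \cite{OT}, Theorem 4.19]
Derivations $\theta_1,\ldots,\theta_\ell\in D(\A)$ form a basis if and only
if the determinant of the \textbf{Saito matrix} $(\theta_i(x_j))$ is a
non-zero scalar multiple of $Q(\A)$. In particular, the exponents of a free
arrangement $\A$ add up to $|\A|$.
\label{Saito}
\end{theorem}

\begin{theorem}[Factorization, \cite{T2}; \cite{OT}, Theorem 4.137]
A free arrangement with exponents $(d_1,\ldots,d_\ell)$ has characteristic
polynomial $\prod_{i=1}^\ell(t-d_i)$.
\label{fact}
\end{theorem}

\begin{prop}[\cite{OT}, Theorem 4.37]
Every localization of a free arrangement is free.
\label{loc}
\end{prop}

\begin{prop}[\cite{OT}, Corollary 2.57]
For $H\in\A$, we have $\chi(\A^H;t)=\chi(\A';t)-\chi(\A;t)$.
\label{DR}
\end{prop}

\begin{prop}[see \cite{H}, Theorem I.7.2]
Over an algebraically closed field, fewer than $m$ homogeneous polynomials
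of positive degree in $m$ variables have a common zero other than the
origin.
\label{zero}
\end{prop}

\section{Proof of Theorem \ref{key} and related remarks}
Recall that $\alpha_H=x_1$. We identify the coordinate ring of $H$ with
$R:=\K[x_2,\ldots,x_\ell]\subset S$.

First we check that $Q(\A^H)$ divides
$\Delta(\varphi_2,\ldots,\varphi_\ell)$ when all $\varphi_i$ lie in $D(\A)$.
Let $L\in\A'$ and $\beta:=\alpha_L|_H\neq0$. Since $\beta$ is a linear
combination of $\alpha_L$ and $x_1$, we have
$\varphi_i(\beta)\in(\alpha_L,x_1)$, so $\varphi_i(\beta)|_H\in R\beta$.
Thus a non-trivial $\K$-linear combination of the columns of
$(\varphi_i(x_j)|_H)$ is divisible by $\beta$, and so is the determinant.
Distinct hyperplanes of $\A^H$ give coprime forms $\beta$, which proves the
claim.

Hence, if $\A$ is free and $\theta_1,\ldots,\theta_\ell$ is a homogeneous
basis for $D(\A)$ with $\deg\theta_i=d_i$, we may define
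$$
g_i:=(-1)^i\,
\frac{\Delta(\theta_1,\ldots,\widehat{\theta_i},\ldots,\theta_\ell)}
{Q(\A^H)}\in R\qquad(1\le i\le\ell).
$$
Theorem \ref{key} asserts that, for a suitable basis, some $g_i$ is a
non-zero constant.

\begin{lemma}
The polynomials $g_i$ have the following properties.
\begin{itemize}
\item[(1)] $g_i$ is zero or homogeneous of degree $|\A|-|\A^H|-d_i$.
\item[(2)] $\sum_{i=1}^\ell g_i\theta_i=x_1\eta$ for some $\eta\in\Der S$.
\item[(3)] For all $\varphi_2,\ldots,\varphi_\ell\in D(\A)$, the polynomial
$\Delta(\varphi_2,\ldots,\varphi_\ell)$ lies in the ideal
$Q(\A^H)\cdot(g_1,\ldots,g_\ell)$ of $R$.
\end{itemize}
\label{minors}
\end{lemma}

\noindent
\textbf{Proof}.
(1) This follows from $\sum_i d_i=|\A|$.

(2) We must show that $\sum_i g_i\,\theta_i(x_j)|_H=0$ for every $j$. For
$j=1$ each term vanishes, because $H\in\A$. For $j\ge2$, the sum multiplied
by $Q(\A^H)$ is, up to sign, the Laplace expansion of a determinant with two
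equal columns.

(3) Express the $\varphi_j$ in the basis, and use that the determinant is
multilinear and alternating. \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{key}}.
We use induction on $|\A|$, keeping $V$, $H$ and the coordinates fixed. If
$\A=\{H\}$, take the basis
$x_1\partial_{x_1},\partial_{x_2},\ldots,\partial_{x_\ell}$ and
$\varphi_i=\partial_{x_i}$. Let $|\A|\ge2$, and put
$T:=\bigcap_{L\in\A}L$ and $s:=\dim T\le\ell-2$.

Take a homogeneous basis with $d_1\le\cdots\le d_\ell$. The elements of
degree zero in $D(\A)$ are the constant vector fields with value in $T$, so
$\theta_1,\ldots,\theta_s$ form a basis for $T$ and $d_{s+1}\ge1$. These
$s$ fields annihilate $x_1$, whereas $\theta_E$ does not. Hence the
expression of $\theta_E$ in the basis involves an element of degree one with
a non-zero constant coefficient, and we may assume that
$\theta_{s+1}=\theta_E$.

Suppose that no $g_i$ is a non-zero constant, so that each $g_i$ is zero or
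homogeneous of positive degree. The hypothesis for $X=T$ reads
$|\A|-|\A^H|\le d_\ell$. Thus $g_\ell=0$ by Lemma \ref{minors} (1). Write
$H=T\oplus W$, and let $\overline{\K}$ be an algebraic closure of $\K$.
Since $\dim W=\ell-s-1$, Proposition \ref{zero} shows that the $\ell-s-2$
polynomials $g_{s+2},\ldots,g_{\ell-1}$ have a common zero $p\neq0$ in
$W\otimes\overline{\K}$. As $x_1(p)=0$, evaluating Lemma \ref{minors} (2)
at $p$ gives
$$
g_1(p)\theta_1+\cdots+g_s(p)\theta_s+g_{s+1}(p)\,p=0.
$$
The vectors $\theta_1,\ldots,\theta_s,p$ are linearly independent, because
$p\notin T\otimes\overline{\K}$. Therefore
\begin{equation}
g_1(p)=\cdots=g_\ell(p)=0.
\label{vanish}
\end{equation}

Let $X\in L(\A^H)$ be the intersection of all $L\in\A$ with
$\alpha_L(p)=0$, and put $u:=Q(\A)/Q(\A_X)$. Then $u(p)\neq0$. Moreover
$p\in X\otimes\overline{\K}$, so $X\neq T$ and $|\A_X|<|\A|$. The
arrangement $\A_X$ is free by Proposition \ref{loc}. It inherits the
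hypothesis, since $(\A_X)_Y=\A_Y$ for $Y\in L(\A_X^H)$. By induction, there
are $\varphi_2,\ldots,\varphi_\ell\in D(\A_X)$ with
$\Delta(\varphi_2,\ldots,\varphi_\ell)=c\,Q(\A_X^H)$ and
$c\in\K\setminus\{0\}$. Each $u\varphi_i$ lies in $D(\A)$, so Lemma
\ref{minors} (3) gives
$$
c\,(u|_H)^{\ell-1}Q(\A_X^H)=\Delta(u\varphi_2,\ldots,u\varphi_\ell)
\in Q(\A^H)\cdot(g_1,\ldots,g_\ell).
$$
Since $Q(\A_X^H)$ divides $Q(\A^H)$, we may cancel it and obtain
$(u|_H)^{\ell-1}\in(g_1,\ldots,g_\ell)$. Now (\ref{vanish}) forces
$u(p)=0$, a contradiction. \owari
\medskip

The next example shows what the minors look like when the hypothesis fails.

\begin{example}[cf.\ \cite{AM}, Example 2.3]
Let $Q(\A)=x_1x_2x_3(x_2-x_1)(x_3-x_1)$ in $\K^3$. For the basis
$\theta_E$, $x_2(x_2-x_1)\partial_{x_2}$, $x_3(x_3-x_1)\partial_{x_3}$ we
have $Q(\A^H)=x_2x_3$ and $(g_1,g_2,g_3)=(-x_2x_3,x_3,x_2)$. Here
$|\A|-|\A^H|=3$ exceeds the largest exponent. Accordingly $g_3$ has positive
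degree, and no point $p$ as in the proof exists.
\end{example}

\begin{rem}
The way we find the point $p$ comes from the proof of
\cite[Theorem 4.1]{A1}. It is part of the ``locally free trick'' of
\cite[\S 3]{A2}, where the contradiction is drawn from the fibre of a free
resolution. Up to scalars, the $g_i$ are the residues of the logarithmic
forms dual to the $\theta_i$, so they generate the residue ideal of
\cite{AM}. The degrees of the generators of that ideal and its behaviour
under localization are given in \cite[\S 2]{AM}, and by
\cite[Theorem 3.10]{AM} it is the unit ideal exactly when $\A'$ is free.
Cofactor relations like Lemma \ref{minors} (2) occur in \cite[\S 5]{A3} and
\cite[Lemma 3.1]{C}. The exchange of one basis element in \S 4 is a form of
the ``replacement trick'' of Abe and Terao \cite{AT}, see also
\cite[\S 3]{A2}. None of these results is assumed in our proofs.
\label{credit}
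\end{rem}

\section{Proof of the main results}

\noindent
\textbf{Proof of Theorem \ref{main}}.
Every $\A_X$ is free by Proposition \ref{loc}.
\medskip

(1) $\Rightarrow$ (2). This direction goes back to Terao, and we include a
direct argument. Let $X\in L(\A^H)$, $\B:=\A_X$ and
$\B':=\B\setminus\{H\}$. Then $\B'$ is the localization of $\A'$ at
$\bigcap_{L\in\B'}L$, so it is free. Let $\exp(\B)=(e_1,\ldots,e_\ell)$ and
$\exp(\B')=(e_1',\ldots,e_\ell')$. In homogeneous bases, the inclusion
$D(\B)\subset D(\B')$ has a matrix whose $(i,j)$-entry is zero or
homogeneous of degree $e_i-e_j'$. Its determinant is non-zero, so after
renumbering one basis all diagonal entries are non-zero. Hence
$e_i\ge e_i'$ for all $i$. Since $\sum_i(e_i-e_i')=|\B|-|\B'|=1$, there is
$k$ such that $e_k'=e_k-1$ and $e_i'=e_i$ for $i\neq k$. By Proposition
\ref{DR} and Theorem \ref{fact},
$$
\chi(\B^H;t)=\chi(\B';t)-\chi(\B;t)=\prod_{i\neq k}(t-e_i),
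$$
and this divides $\chi(\B;t)$.
\medskip

(2) $\Rightarrow$ (3). If $X\in L_i(\A^H)$ with $i\ge2$, then (\ref{chi})
shows that the polynomial $\chi(\A_X;t)/\chi(\A_X^H;t)$ equals $t-n_X$. If
$X\in L_1(\A^H)$, then $n_X=|\A_X|-1$ and
$\chi(\A_X;t)=t^{\ell-2}(t-1)(t-n_X)$. If $X=H$, then $n_X=1$ and
$\chi(\A_X;t)=t^{\ell-1}(t-1)$.
\medskip

(3) $\Rightarrow$ (4). By Theorem \ref{fact}, $n_X$ is an exponent of
$\A_X$.
\medskip

(4) $\Rightarrow$ (1). By Theorem \ref{key}, there is a homogeneous basis
$\theta_1,\ldots,\theta_\ell$ for $D(\A)$ such that some $g_k$ is a non-zero
constant. Write $\sum_i g_i\theta_i=x_1\eta$ as in Lemma \ref{minors} (2).
For $L\in\A'$, the form $\alpha_L$ divides $x_1\eta(\alpha_L)$ and is
coprime to $x_1$. Hence $\eta\in D(\A')$. Replacing $\theta_k$ by $\eta$
multiplies the determinant of the Saito matrix by $g_k/x_1$, so the new
determinant is a non-zero scalar multiple of $Q(\A)/x_1=Q(\A')$. By Theorem
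\ref{Saito},
$$
\theta_1,\ldots,\theta_{k-1},\eta,\theta_{k+1},\ldots,\theta_\ell
$$
form a basis for $D(\A')$. \owari
\medskip

\noindent
\textbf{Proof of Corollary \ref{comb}}.
The lattices $L(\A_X)$ and $L(\A_X^H)$ are the intervals $[V,X]$ and $[H,X]$
of $L(\A)$. They determine the positive integer $n_X$ and the non-zero roots
of $\chi(\A_X;t)$, and hence condition (3) of Theorem \ref{main}. \owari

\end{document}
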